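\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\Id}{\mathfrak{A}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}

\title[Superstrict singularity and invariant subspaces]{Superstrictly singular operators and invariant subspaces: the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which bounds on the Bernstein numbers $b_n(T)$ force an operator $T$ to have a nontrivial invariant subspace. If $b_n(T)\le n^{-\alpha}$ for some $\alpha>0$ and infinitely many $n$, then a power of $T$ is compact. Every positive bound not of this kind is satisfied by an operator without nontrivial invariant subspaces on a sum of James spaces. The counterexamples come from a short general construction. It works in every quasi-Banach operator ideal that contains arbitrarily long products, between separable spaces, which are not weakly compact, and on every separable nonreflexive Banach space isomorphic to its square.
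\end{abstract}

\maketitle

\section{Introduction}

The \emph{Bernstein numbers} of an operator $T:X\to Y$ between complex Banach spaces are
\[
b_n(T)=\sup_{E\subset X,\ \dim E=n}\ \inf_{x\in E,\ \|x\|=1}\|Tx\|.
\]
We say that $T$ is
\begin{enumerate}
\item \emph{superstrictly singular} \cite{M,P} if $b_n(T)\to0$;
\item \emph{power compact} if $X=Y$ and $T^k$ is compact for some $k$;
\item \emph{transitive} if $X=Y$, $\dim X>1$, and $T$ has no closed invariant subspace other than $\{0\}$ and $X$.
\end{enumerate}
Compact operators are superstrictly singular, and by Lomonosov's theorem~\cite{L} a power compact operator is never transitive. A basic problem is to find how far compactness can be relaxed in this last statement.

Answering a question of Pe\l czy\'nski, Read~\cite{R} constructed a strictly singular transitive operator. It acts on a direct sum of $\ell^2$ and of James spaces; recall that $J_p$ ($1<p<\infty$) is the separable space of those $a\in c_0$ for which
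\[
\|a\|_{J_p}=\sup_{i_1<\dots<i_m}\Big(\sum_{j=2}^m|a_{i_j}-a_{i_{j-1}}|^p\Big)^{1/p}<\infty .
\]
Chalendar, Fricain and Timotin~\cite{CFT} (see also~\cite{CFPTT}) proved that Read's operator is even superstrictly singular. So the condition $b_n(T)\to0$ does not yield invariant subspaces. The condition $b_n(T)=o(1/n)$ does, since it implies compactness by Ullrich's solution of the Mityagin--Henkin conjecture~\cite{U}. Transitive operators have recently been constructed on Hilbert space~\cite{C} (see also~\cite{B,T}) and on reflexive $L^p$ spaces~\cite{MG}. They do not help to close the gap between these two conditions, because on such spaces every strictly singular operator has a compact square~\cite{M}.

Theorem~\ref{th:main} below closes the gap. For a sequence of positive numbers $\epsilon_n$, \emph{the inequalities $b_n(T)\le\epsilon_n$ exclude transitivity if and only if}
\[
\liminf_{n\to\infty}\frac{\log\epsilon_n}{\log n}<0 .
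\]
Thus any negative power of $n$ is enough, even along a subsequence, whereas a rate such as $n^{-1/\log\log\log n}$ is not.

The positive half rests on a compactness theorem for products (Theorem~\ref{th:compact}). It says in particular that if $b_n(T_j)=O(n^{-\alpha_j})$ and $\alpha_1+\dots+\alpha_k>1$, then $T_k\cdots T_1$ is compact; the constant $1$ is sharp. This does not follow formally from the case $k=1$, because Bernstein numbers are not multiplicative~\cite{Pi2}. The proof uses spreading models, which were applied to products of strictly singular operators in~\cite{ADST}.

The negative half is an instance of a general phenomenon (Theorem~\ref{th:ideal}): \emph{if a quasi-Banach operator ideal contains no transitive operator, then all sufficiently long products of its elements, between separable spaces, are weakly compact.} For ideals of completely continuous operators this gives a necessary and sufficient condition (Corollary~\ref{co:cc}). We also obtain a transitive operator on every separable nonreflexive space isomorphic to its square (Corollary~\ref{co:square}). The closest earlier result in this direction is due to Grivaux and Roginskaya~\cite{GR}, who treat infinite $\ell^p$- and $c_0$-sums of copies of a nonreflexive space with a basis.

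All these counterexamples come from Lemma~\ref{le:main}. Two of its ingredients go back to Read~\cite{R0,R}: the use of nonreflexivity, and the use of polynomials in $T$ that are almost of finite rank. As in~\cite{C,B}, the operator is a rapidly convergent limit of nilpotent ones. What we add is to organize the construction around finite-dimensional subspaces of $X^{**}$ on which no later perturbation acts. This removes the need for a basis and for explicit estimates.

\section{Main results}

We begin by stating the lemma that produces transitive operators. Section~\ref{se:proof} is devoted to its proof.

\begin{Lem}\label{le:main}
Let $X$ be a separable Banach space, and let $P_k$ $(k\ge1)$ be bounded projections on $X$ with $P_kP_l=0$ for $k\ne l$. Let $A_k=P_kA_kP_k$ be nilpotent operators such that $A_k^k$ is not weakly compact. Then for any positive numbers $c_k$ there are scalars $0\le\beta_k\le c_k$ and operators $R_k$ of rank at most one, $\|R_k\|\le c_k$, such that the series
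\begin{equation}\label{eq:T}
T=\sum_{k=1}^\infty\beta_kA_k+\sum_{k=1}^\infty R_k
\end{equation}
converge absolutely and $T$ is quasinilpotent and transitive.
\end{Lem}

Before applying it, we prove the positive results. The first step replaces a noncompact product by a chain of norms on the space $c_{00}$ of finitely supported sequences. The argument is the usual one of Brunel and Sucheston.

\begin{Lem}\label{le:spread}
Suppose that $T_j:X_{j-1}\to X_j$, $1\le j\le k$, are contractions and that $T_k\cdots T_1$ is not compact. Then there are norms $|\cdot|_0\ge|\cdot|_1\ge\dots\ge|\cdot|_k$ on $c_{00}$ such that:
\begin{enumerate}[\rm(a)]
\item $|a|_j$ does not change when zeros are inserted in $a$, and does not increase when coordinates of $a$ are replaced by zeros;
\item if $V\subset c_{00}$ is a subspace of dimension $n$, then
\[
b_n(T_j)\ge\inf_{a\in V\setminus\{0\}}|a|_j/|a|_{j-1}.
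\]
\end{enumerate}
\end{Lem}

\begin{proof}
Put $S_0=I$ and $S_j=T_j\cdots T_1$. Take a bounded sequence $(x_i)$ with $\|S_kx_i-S_kx_l\|\ge\delta>0$ for $i\ne l$. By~\cite{BS} we may pass to a subsequence so that, for every $j$ and every $a\in c_{00}$, the numbers $\|\sum_ia_iS_jx_{n_i}\|$ have a limit when $n_1<n_2<\cdots$ and $n_1\to\infty$. Define
\[
|a|_j=\lim\Big\|\sum_ia_iS_j(x_{n_{2i}}-x_{n_{2i-1}})\Big\|.
\]
These seminorms decrease with $j$ and do not change when zeros are inserted. To suppress the $i$th coordinate, let $(n_{2i-1},n_{2i})$ run through $r$ consecutive pairs $(s,s+1),\dots,(s+r-1,s+r)$, the other indices being fixed, and take the average. The $i$th term telescopes to a vector of norm $O(1/r)$, and (a) follows. In particular $|a|_j\ge\delta\max_i|a_i|$, so we have norms.

Finally, let $U_sa=\sum_ia_iS_{j-1}(x_{s+2i}-x_{s+2i-1})$. As $s\to\infty$ we have $\|U_sa\|\to|a|_{j-1}$ and $\|T_jU_sa\|\to|a|_j$, uniformly on the unit sphere of $V$. Testing $T_j$ on $U_sV$ gives~(b).
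\end{proof}

\begin{Thm}\label{th:compact}
{\rm(i)} If $T_j:X_{j-1}\to X_j$ satisfy $b_n(T_j)=O(n^{-\alpha_j})$, with $\alpha_1+\dots+\alpha_k>1$, then $T_k\cdots T_1$ is compact.

{\rm(ii)} If $T:X\to X$, $\alpha>0$, and $b_n(T)\le n^{-\alpha}$ for infinitely many $n$, then $T^k$ is compact for $k>\alpha^{-2}$.
\end{Thm}

\begin{proof}
In case (ii) put $T_1=\dots=T_k=T$. Suppose that the product is not compact. We normalize the operators, which only introduces constants in the hypotheses, and apply Lemma~\ref{le:spread}.

Let $\lambda_j(m)$ be the $j$th norm of the indicator of a set with $m$ elements. It is nondecreasing and subadditive in $m$. By (a) and convexity, multiplication by a sequence with values in $[0,1]$ is a contraction for $|\cdot|_j$. Hence multiplication by a complex sequence bounded by $1$ has norm at most $4$. Consequently,
\begin{equation}\label{eq:up}
|a|_j\le4t\lambda_j(m)
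\end{equation}
if $a$ has at most $m$ nonzero coordinates, all of modulus at most $t$, while
\begin{equation}\label{eq:low}
|a|_j\ge t\lambda_j(m)/4
\end{equation}
if $a$ has at least $m$ coordinates of modulus at least $t$. We denote by $a_1^*\ge a_2^*\ge\cdots$ the decreasing rearrangement of $(|a_i|)$.

(i) Put $\gamma_j=\limsup_m\log\lambda_j(m)/\log m\in[0,1]$. By monotonicity, the value is the same if $m$ is restricted to powers of $2$. Fix $j\ge1$ and $\gamma>\gamma_{j-1}$, so that $\lambda_{j-1}(m)\le Cm^\gamma$ for all $m$.

For $n=2^L$ take disjointly supported vectors $w_1,\dots,w_n\in c_{00}$, each consisting of $2^l$ coordinates equal to $2^{-\gamma l}$ for $l=0,\dots,L$. Consider $w=\sum_{i=1}^n a_iw_i$, and put
\[
D=\max_{0\le r\le L}2^{\gamma r}a^*_{2^r}.
\]
Split $w$ into $(L+1)^2$ pieces, according to $l$ and to the interval $[2^r,2^{r+1})$ containing the position of $|a_i|$ in the rearrangement. The piece indexed by $(r,l)$ has at most $2^{r+l}$ nonzero coordinates, of modulus at most $D2^{-\gamma(r+l)}$. So~\eqref{eq:up} gives
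\[
|w|_{j-1}\le4C(L+1)^2D.
\]
On the other hand, let $r$ realize the maximum $D$. The $2^r$ largest coefficients $a_i$ and the level $l=L-r$ provide $n$ coordinates of $w$ of modulus at least $Dn^{-\gamma}$. By~\eqref{eq:low}, $|w|_j\ge Dn^{-\gamma}\lambda_j(n)/4$. Therefore, by (b),
\[
b_n(T_j)\ge\frac{n^{-\gamma}\lambda_j(n)}{16C(L+1)^2}.
\]
It follows that $\alpha_j\le\gamma-\gamma_j$, and hence $\alpha_j\le\gamma_{j-1}-\gamma_j$. Summing, we get $\sum\alpha_j\le\gamma_0-\gamma_k\le1$, a contradiction.

(ii) Put $\rho_j(l)=\log_2\big(\lambda_{j-1}(2^l)/\lambda_j(2^l)\big)$. Since $\lambda_j(m)\le\lambda_j(2m)\le2\lambda_j(m)$, we have
\begin{equation}\label{eq:rho}
\rho_j(l)\ge0,\qquad|\rho_j(l+1)-\rho_j(l)|\le1,\qquad\sum_{j=1}^k\rho_j(l)\le l+O(1).
\end{equation}
Given $n$, let $L=\lfloor\log_2n\rfloor$ and $h_j=\max_{0\le l\le L}\rho_j(l)$. If $a$ is supported on $\{1,\dots,n\}$, then~\eqref{eq:up} and~\eqref{eq:low} yield
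\[
|a|_{j-1}\le4\sum_{l=0}^La^*_{2^l}\lambda_{j-1}(2^l)\le16(L+1)2^{h_j}|a|_j .
\]
By (b), we obtain $h_j\ge\alpha L-o(L)$ for every $j$, as $n\to\infty$ through the values given by the hypothesis. The function $\rho_j$ climbs from $\rho_j(0)$ to $h_j$ by steps of size at most $1$, so
\[
\sum_{l=0}^L\rho_j(l)\ge\tfrac12\big(h_j-\rho_j(0)\big)^2\ge\tfrac12\alpha^2L^2-o(L^2).
\]
By~\eqref{eq:rho}, the sum over $j$ of the left hand sides is at most $\frac12L^2+O(L)$. Thus $k\alpha^2\le1$, again a contradiction.
\end{proof}

Part (i) cannot be improved. If $\alpha_j>0$ and $\sum\alpha_j\le1$, put $1/p_j=1-\alpha_1-\dots-\alpha_j$. The inclusions $\ell^{p_{j-1}}\to\ell^{p_j}$ have Bernstein numbers of order $n^{-\alpha_j}$ (see~\cite{P}), and their product is not compact.

We turn to the counterexamples. They will all act on the space
\[
\XX=\Big(\bigoplus_{k=1}^\infty\ \bigoplus_{j=0}^kJ_{2+j/k}\Big)_{\ell^2}.
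\]
For $x\in\XX$ we write $\|x\|_\infty$ for the largest modulus of a coordinate of $x$. We need the finite-dimensional form of the alternation lemma of~\cite{CFT,CFPTT}: \emph{every $m$-dimensional subspace of $\RR^N$ contains a vector $v$ with $\|v\|_\infty=1$ and $v_{i_j}=(-1)^j$ for some indices $i_1<\dots<i_m$.}

\begin{Lem}\label{le:flat}
Every $n$-dimensional subspace $E\subset\XX$ contains a vector $x$ with $\|x\|=1$ and $\|x\|_\infty\le\sqrt2\,n^{-1/3}$.
\end{Lem}

\begin{proof}
The coordinates of each vector of $\XX$ tend to zero, and $E$ is finite-dimensional. So there is a finite set of coordinates on which every $x\in E$ attains $\|x\|_\infty$. For each James summand in turn, list the real parts of these coordinates in their natural order, and then the imaginary parts. This identifies $E$ with a real subspace of dimension $2n$ of some $\RR^N$. Let $x\in E$ be given by the alternation lemma; then $\|x\|_\infty\le\sqrt2$.

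Let $x^{(i)}$ be the components of $x$ in the James summands, and suppose that $n_i$ of the $2n$ alternating values come from $x^{(i)}$. Then the real or the imaginary part of $x^{(i)}$ takes at least $n_i/2$ alternating values $\pm1$, and afterwards tends to zero. Hence $\|x^{(i)}\|_{J_3}^3\ge n_i/2$. Since all the exponents in the definition of $\XX$ are at most $3$,
\[
\|x\|^3\ge\sum_i\|x^{(i)}\|_{J_3}^3\ge n .
\]
It remains to normalize $x$.
\end{proof}

\begin{Thm}\label{th:main}
Let $(\epsilon_n)$ be a sequence of positive numbers.
\begin{enumerate}[\rm(i)]
\item Suppose that $\epsilon_n\le n^{-\alpha}$ for some $\alpha>0$ and infinitely many $n$. Then every nonzero operator $T$ on an infinite-dimensional Banach space with $b_n(T)\le\epsilon_n$ for all $n$ has a nontrivial closed hyperinvariant subspace.
\item Otherwise, there is a quasinilpotent transitive operator $T$ on $\XX$ with $b_n(T)\le\epsilon_n$ for all $n$.
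\end{enumerate}
\end{Thm}

\begin{proof}
(i) By Theorem~\ref{th:compact}, some $T^k$ is compact; in particular $T$ is not scalar. If $T^k=0$, take $\ker T$. If not, apply Lomonosov's theorem~\cite{L}: a nonscalar operator that commutes with a nonzero compact operator has a nontrivial closed hyperinvariant subspace.

(ii) Let $P_k$ be the projection of $\XX$ onto $\bigoplus_{j=0}^kJ_{2+j/k}$, and define $A_k=P_kA_kP_k$ by
\[
A_k(x_0,\dots,x_k)=(0,x_0,\dots,x_{k-1}).
\]
Then $A_k^{k+1}=0$, and $A_k^k$ acts as the inclusion $J_2\to J_3$. This inclusion is not weakly compact: the vectors $(1,\dots,1,0,0,\dots)$ have norm $1$, and their coordinatewise limit is not in $c_0$. So Lemma~\ref{le:main} applies.

As in~\cite{CFT}, for $p<q$ we have $\|a\|_{J_q}^q\le(2\|a\|_\infty)^{q-p}\|a\|_{J_p}^p$, and also $\|a\|_{J_q}\le\|a\|_{J_p}$. Consecutive exponents in the $k$th block satisfy $1-p/q\ge1/(3k)$. Hence
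\begin{equation}\label{eq:Ak}
\|A_kx\|\le\sqrt k\,(2\|x\|_\infty)^{1/(3k)}\qquad(\|x\|\le1).
\end{equation}
By assumption, $\inf_n\epsilon_nn^\alpha>0$ for every $\alpha>0$. We can therefore choose $c_k>0$ with
\[
2\sqrt k\,c_k\le2^{-k-1}\inf_n\epsilon_nn^{1/(9k)},\qquad c_k\le2^{-k-1}\min_{n<2k}\epsilon_n .
\]
Let $T$ be the corresponding operator~\eqref{eq:T}.

Suppose that $E\subset\XX$ has dimension $n$. The vectors of $E$ annihilated by all $R_k$ with $k\le n/2$ form a subspace of dimension at least $n/2$. By Lemma~\ref{le:flat}, it contains a unit vector $x$ with $\|x\|_\infty\le2n^{-1/3}$. Using~\eqref{eq:Ak}, we obtain
\[
\|Tx\|\le\sum_{k\ge1}2\sqrt k\,c_k\,n^{-1/(9k)}+\sum_{k>n/2}c_k\le\epsilon_n .
\]
Thus $b_n(T)\le\epsilon_n$.
\end{proof}

James spaces played no part in Lemma~\ref{le:main}, which applies equally well to other notions of smallness. Recall from~\cite{Pi} that a \emph{quasi-Banach operator ideal} $\Id$ assigns to each pair of Banach spaces a linear space $\Id(X,Y)$ of operators. This space contains the finite rank operators and is complete for a quasi-norm $\|\cdot\|_\Id\ge\|\cdot\|$, and one has $\|UTV\|_\Id\le\|U\|\,\|T\|_\Id\|V\|$ for all bounded $U,V$. Every norm closed operator ideal is an example. By a \emph{$k$-product} in $\Id$ we mean an operator $T_k\cdots T_1$, where $T_j\in\Id(X_{j-1},X_j)$ and all the spaces $X_j$ are separable.

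\begin{Thm}\label{th:ideal}
Let $\Id$ be a quasi-Banach operator ideal. If for every $k$ some $k$-product in $\Id$ is not weakly compact, then $\Id$ contains a quasinilpotent transitive operator.
\end{Thm}

\begin{proof}
For each $k$ choose such a product $T_k\cdots T_1$, put $Z_k=X_0\oplus\dots\oplus X_k$, and define
\[
A_k(x_0,\dots,x_k)=(0,T_1x_0,\dots,T_kx_{k-1}).
\]
Let $X$ be the $\ell^2$-sum of the spaces $Z_k$, and extend $A_k$ by zero to $X$. Then $A_k\in\Id(X,X)$ and the hypotheses of Lemma~\ref{le:main} hold. Let $\kappa\ge1$ be the constant in the quasi-triangle inequality of $\Id(X,X)$. Since the quasi-norm of a rank one operator is at most a fixed multiple of its norm, we can take $c_k$ so small that $\|\beta_kA_k+R_k\|_\Id\le(2\kappa)^{-k}$. Then $\sum(\beta_kA_k+R_k)$ converges in $\Id(X,X)$, and its sum is the operator~\eqref{eq:T}.
\end{proof}

\begin{Cor}\label{co:cc}
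Let $\Id$ be a quasi-Banach operator ideal, each element of which is completely continuous or factors through a space with the Dunford--Pettis property. Then $\Id$ contains no transitive operator if and only if, for some $k$, all $k$-products in $\Id$ are compact.
\end{Cor}

\begin{proof}
A transitive operator acts on a separable space and is not power compact, so the condition is sufficient. Conversely, if $\Id$ contains no transitive operator, then by Theorem~\ref{th:ideal} there is $m$ such that all $m$-products are weakly compact. The assumption on $\Id$ implies that $UTV$ is compact whenever $T\in\Id$ and $U,V$ are weakly compact. Hence all $(2m+1)$-products are compact.
\end{proof}

\begin{Cor}\label{co:square}
If a separable Banach space $X$ has a complemented nonreflexive subspace $Z$ isomorphic to $Z\oplus Z$, then there is a quasinilpotent transitive operator on $X$.
\end{Cor}

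\begin{proof}
Use the isomorphisms $Z\simeq Z^{k+1}\oplus Z$ successively for $k=1,2,\dots$, each time splitting the last summand. This gives projections $P_k$ on $X$ with $P_kP_l=0$ for $k\ne l$ and $P_kX\simeq Z^{k+1}$. Let $A_k$ be the nilpotent shift on $Z^{k+1}$. Then $A_k^k$ is bounded below on a copy of $Z$, so it is not weakly compact, and Lemma~\ref{le:main} applies.
\end{proof}

The construction depends on nonreflexivity. We do not know whether the space in Theorem~\ref{th:main}(ii) can always be taken reflexive, or whether Corollary~\ref{co:cc} holds for all quasi-Banach operator ideals.

\section{The technical lemma}\label{se:proof}

We regard $X$ as a subspace of $X^{**}$ and use the same letter for an operator and its second adjoint. For $\phi\in X^*$ and $m\in X^{**}$ we write $\phi(m)$ for their pairing. The operator $x\mapsto\phi(x)y$ is denoted by $y\otimes\phi$, and $F_\perp\subset X$ is the common kernel of a set $F\subset X^*$. We also put
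\[
[x]_T=\overline{\Span}\{T^jx:j\ge0\}.
\]
Two classical facts will be used. Gantmacher's theorem says that an operator $B$ on $X$ is weakly compact if and only if $BX^{**}\subset X$. Helly's theorem says that if $Y$ is a Banach space, $z\in Y^{**}$, $\|z\|<c$, and $F\subset Y^*$ is finite-dimensional, then some $y\in Y$ with $\|y\|<c$ agrees with $z$ on $F$.

The first two lemmas are finite rank adjustments of a nilpotent operator.

\begin{Lem}\label{le:fresh}
Let $A$ be a nilpotent operator on $X$, and let $E\subset X$ and $F\subset X^*$ be finite-dimensional subspaces. There is a nilpotent operator $B$ such that $B-A$ has finite rank, $\ker B\supset E+\ker A$ and $BX\subset AX\cap F_\perp$.
\end{Lem}

\begin{proof}
Enlarging $E$, we may assume that $AE\subset E$. Write $E=(E\cap\ker A)\oplus E_0$, and let $P$ be a projection onto $E_0$ vanishing on $\ker A$. The operator $A'=A(I-P)$ vanishes on $E+\ker A$ and induces the same operator on $X/E$ as $A$. So it is nilpotent.

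Next enlarge $F$ so that $F_\perp$ is invariant under $A'$. Write $A'X=(A'X\cap F_\perp)\oplus G$ with $G$ finite-dimensional, and let $P'$ be a projection onto $G$ vanishing on $F_\perp$. The operator $B=(I-P')A'$ takes its values in $A'X\cap F_\perp$ and agrees with $A'$ on $F_\perp$. So it is nilpotent and has the required properties.
\end{proof}

\begin{Lem}\label{le:chain}
Let $B$ be nilpotent, $l\ge1$, and suppose that $B^l$ is not weakly compact. Then there are $w\in\overline{BX}$, $\phi\in X^*$, $u\in BX^{**}$ and $r\ge l$ such that $C=(I-w\otimes\phi)B$ is nilpotent, $C^ru=0$, and $u,Cu,\dots,C^{r-1}u$ are linearly independent modulo $X$.
\end{Lem}

\begin{proof}
Choose $u_0\in X^{**}$ with $B^lu_0\notin X$, and let $r\ge l$ be the largest integer with $B^ru_0\notin X$. Put $u=Bu_0$ and $w=B^ru\in X$. Since $B^{r-1}u\notin X$, the vectors $u,\dots,B^{r-1}u$ are independent modulo $X$. Every functional vanishing on $BX$ vanishes on $w$, so $w\in\overline{BX}$.

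If $w=0$, take $\phi=0$. Otherwise, since the nonzero vectors $B^ju$ are linearly independent, there is $\phi\in X^*$ with $\phi(w)=1$ and $\phi(B^ju)=0$ for $j\ne r$. Then $C^ju=B^ju$ for $j<r$, and $C^ru=0$. The operators $C$ and $B$ agree on $[w]_B$ and induce the same operator on $X/[w]_B$, so $C$ is nilpotent.
\end{proof}

The next lemma provides an arbitrarily small perturbation after which a given vector $e$ belongs to the cyclic subspace of every vector outside a given hyperplane.

\begin{Lem}\label{le:link}
Suppose that $T^d=0$, and let $e\in X$, $\chi\in X^*$ satisfy $\chi(T^je)=0$ for all $j\ge0$. Let $(g_i,g_i^*)_{i=1}^d$ be a biorthogonal system such that
\[
Tg_i=0,\qquad T^*g_i^*=0,\qquad\chi(g_i)=0,\qquad g_i^*(e)=0 .
\]
Put $g_0^*=\chi$, fix $\tau>0$, and define
\[
L=\sum_{i=1}^dg_i\otimes g_{i-1}^*+e\otimes g_d^*,\qquad S=T+\tau L .
\]
Then $S$ is nilpotent. Moreover, for any $\delta,\eta>0$ there is a norm neighborhood $\UU$ of $S$ such that
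\[
\dist(e,[x]_{S'})<\eta\qquad\text{whenever }S'\in\UU,\ \|x\|\le1,\ |\chi(x)|\ge\delta .
\]
\end{Lem}

\begin{proof}
The hypotheses give $\chi T^jL=0$, whence $\chi S^j=\chi T^j$ for all $j$. They also give $g_i^*S=\tau g_{i-1}^*$ for $1\le i\le d$, and $S=T$ on $[e]_T$. In particular,
\begin{equation}\label{eq:g}
g_i^*(S^jx)=\tau^i\chi(T^{j-i}x)\qquad(0\le i\le d,\ j\ge i).
\end{equation}
From the identity $S^t=T^t+\tau\sum_{j=0}^{t-1}T^{t-1-j}LS^j$ we obtain, for $t\ge d$,
\begin{equation}\label{eq:St}
S^tx=\sum_{i=1}^d\tau^i\chi(T^{t-i}x)\,g_i+\tau\sum_{j=0}^{t-1}g_d^*(S^jx)\,T^{t-1-j}e .
\end{equation}
So $S^d$ has finite rank and $S^{2d}X\subset[e]_T$. Hence $S^{3d}=0$.

Suppose that $\chi(x)\ne0$. Let $r$ be the largest integer with $\chi(T^rx)\ne0$, and take $t=r+d+1$. The first sum in~\eqref{eq:St} vanishes, so $S^tx=q(T)e=q(S)e$ for a polynomial $q$. By~\eqref{eq:g}, $q(0)=\tau^{d+1}\chi(T^rx)\ne0$. Since $S$ is nilpotent, $q(S)$ has an inverse which is a polynomial in $S$. Thus $e=p(S)S^dx$ for some polynomial $p$.

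The map $x\mapsto(\chi(x),S^dx)$ has finite-dimensional range. Therefore the image of $\{x:\|x\|\le1,\ |\chi(x)|\ge\delta\}$ has compact closure, and every point of this closure is the image of a vector $x$ with $\chi(x)\ne0$. By compactness there are finitely many polynomials $p_1,\dots,p_s$ such that
\[
\min_i\|p_i(S)S^dx-e\|<\eta/2\qquad(\|x\|\le1,\ |\chi(x)|\ge\delta).
\]
Let $\UU$ consist of those $S'$ for which $\|p_i(S')S'^d-p_i(S)S^d\|<\eta/2$ for all $i$.
\end{proof}

Here is the idea of what follows. For a dense sequence $(y_k)$ we build finite-dimensional invariant subspaces $M_k\subset X^{**}$ that pass close to $y_k$ and meet $X$ only in $0$. If $\chi$ vanishes on $M_k$, then Lemma~\ref{le:link} can be applied with $e$ close to $y_k$, and such functionals separate the points of $X$. The difficulty is that at stage $n$ we may only use functionals vanishing on the larger space $M_n$. We overcome it by expanding a functional that vanishes on $M_k$ in a weak$^*$ convergent series whose $n$th term vanishes on $M_n$.

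\begin{proof}[Proof of Lemma~\ref{le:main}]
We may assume that $c_k(1+\|A_k\|)\le2^{-k}$. Fix a dense sequence $(y_k)$ in $X$.

\smallskip
\emph{Conventions.} We start with $T=0$ and change $T$ infinitely many times. Each change adds $\tau D$, where $D$ either has finite rank, or is a finite rank perturbation of an $A_l$ not used before; in the second case we put $\beta_l=\tau$. For indices that are skipped we put $\beta_l=0$. The number $\tau>0$ is chosen after $D$, and may be as small as we wish. We write the finite rank part of $\tau D$ as a sum of rank one operators, append these to the sequence $(R_k)$, and take $\tau$ so small that the bounds $\beta_l\le c_l$ and $\|R_k\|\le c_k$ hold. The successive operators then converge to an operator $T_\infty$ of the form~\eqref{eq:T}.

To \emph{secure} a neighborhood $\UU$ of the current $T$ means to choose a closed ball in $\UU$, with center $T$ and radius $\rho>0$, and to require that the $i$th subsequent change have norm at most $2^{-i}\rho$. This guarantees that $T_\infty\in\UU$. Each change is subject to only finitely many such requirements.

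At every moment we will have an integer $N$, with the associated projection $Q=P_1+\dots+P_N$, and finite-dimensional subspaces $\{0\}=M_0\subset M_1\subset\dots\subset M_n$ of $X^{**}$, such that:
\begin{enumerate}[(A)]
\item $T$ is nilpotent, and $K=T-\sum_{l\le N}\beta_lA_l$ has finite rank;
\item $M_n\cap X=\{0\}$ and $M_n\subset X+QX^{**}$; moreover, $TM_k\subset M_k$ and $\dist(y_k,M_k)<1/k$ for $1\le k\le n$.
\end{enumerate}
Initially $N=n=0$.

These conditions have the following consequence. Given finite-dimensional subspaces $E\subset X$, $F\subset X^*$ and an index $l>N$, there is a nilpotent finite rank perturbation $B$ of $A_l$ such that
\begin{equation}\label{eq:B}
B=P_lB,\qquad BT=TB=0,\qquad B(E+M_n)=\{0\},\qquad B^*F=\{0\}.
\end{equation}
Indeed, enlarge $E$ so that $KX\subset E$ and $M_n\subset E+QX^{**}$, enlarge $F$ so that $K^*X^*\subset F$, and apply Lemma~\ref{le:fresh} to $A_l$. We get $B=P_lB$, $BQ=QB=0$ and $BK=KB=0$, and~\eqref{eq:B} follows.

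Note that $B^l$ is not weakly compact. Taking $l\ge2$, we see that $B^2$ has infinite rank, so for any $d$ there are $x_i\in X$ and $f_i\in X^*$ with $f_i(B^2x_j)=\delta_{ij}$, $1\le i,j\le d$. Then $g_i=Bx_i$ and $g_i^*=B^*f_i$ form a biorthogonal system with
\begin{equation}\label{eq:bio}
Tg_i=0,\qquad T^*g_i^*=0,\qquad g_i\in F_\perp,\qquad g_i^*(E+M_n)=\{0\}.
\end{equation}

\smallskip
\emph{Tasks.} Since $M_k$ is finite-dimensional and $M_k\cap X=\{0\}$, the functionals in $X^*$ that vanish on $M_k$ separate the points of $X$. As $X\setminus\{0\}$ is a Lindel\"of space, countably many of them suffice. As soon as $M_k$ is defined, we list such a countable family as a sequence $(\psi_{k,s})_{s\ge k}$, in which each member occurs infinitely often.

A \emph{task} is a pair $(k,s)$ with $1\le k\le s$; we call $k$ its \emph{level}. It is opened at the beginning of stage $s$ and remains open forever. When it is opened, we attach to it a functional $\Phi\in X^{***}$ such that
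\begin{equation}\label{eq:Phi}
\Phi=\psi_{k,s}\ \text{ on }M_s,\qquad\Phi=0\ \text{ on }\{m\in X^{**}:Qm\in X\},
\end{equation}
where $Q$ is the projection current at that moment. Such a $\Phi$ exists because the second subspace is closed and meets $M_s$ only in $0$; indeed, by (B), $m-Qm\in X$ for $m\in M_s$. Observe that $\Phi$ vanishes on $M_k$, on $X$, and on $P_lX^{**}$ for every $l$ larger than the current $N$.

The functional $\Phi$ never changes. The task also has a \emph{current functional} $\sigma\in X^*$, initially $\psi_{k,s}$, which is changed once at each stage. We will maintain the condition
\begin{enumerate}
\item[(C)] for every open task, $\sigma=\Phi$ on $M_n$.
\end{enumerate}
In particular, the current functional of a task of level $k$ always vanishes on $M_k$.

\smallskip
\emph{Stage $n$, first part.} Let $n\ge0$, and suppose that $M_n$ has been defined. Open the tasks $(k,n)$, $1\le k\le n$, and put
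\[
E=\Span\{T^jy_i:j\ge0,\ 1\le i\le n+1\}.
\]
We treat all the open tasks one after another, \emph{in nonincreasing order of level}. During this process $E$ grows, and we maintain the condition
\begin{enumerate}
\item[(D)] $E$ is a finite-dimensional $T$-invariant subspace of $X$, and it is annihilated by the current functionals of all the tasks already treated at this stage.
\end{enumerate}

Suppose that the next task has level $k$ and functionals $\Phi$, $\sigma$. Helly's theorem, applied to $Y=X^*$, gives $\sigma'\in X^*$ with
\[
\sigma'=\Phi\ \text{ on }M_n+E,\qquad\|\sigma'\|\le\|\Phi\|+1 .
\]
Then $\sigma'$ vanishes on $E$, and $\chi=\sigma-\sigma'$ vanishes on $M_n$.

Let $F$ be the smallest $T^*$-invariant subspace containing $\chi$, $\sigma'$ and the current functionals of the tasks already treated at this stage. It is finite-dimensional, since $T$ is nilpotent. Those tasks have level at least $k$, so all these generators vanish on $M_k$. As $TM_k\subset M_k$, the whole of $F$ vanishes on $M_k$. Take $m\in M_k$ with $\|m-y_k\|<1/k$ and apply Helly's theorem to $m-y_k$. We obtain
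\[
e\in F_\perp,\qquad\|e-y_k\|<1/k .
\]
Note that $T^je\in F_\perp$ for all $j$.

Choose $d\ge1$ with $T^d=0$, and a biorthogonal system of length $d$ satisfying~\eqref{eq:bio} for $E+\CC e$ and $F$. Lemma~\ref{le:link} applies. We replace $E$ by $E+[e]_T+\Span\{g_1,\dots,g_d\}$, then $T$ by $T+\tau L$, and $\sigma$ by $\sigma'$. Condition (A) still holds by Lemma~\ref{le:link}, (B) because $L$ vanishes on $M_n$, and (C) by the choice of $\sigma'$. The new $E$ is invariant under the old $T$ and contains the range of $L$, and the vectors added to it belong to $F_\perp$. So (D) holds too.

Finally we secure the neighborhood given by Lemma~\ref{le:link} for $\delta=2^{-n}$ and $\eta=1/k$. This ensures that
\begin{equation}\label{eq:test}
\|x\|\le1,\quad|\sigma(x)-\sigma'(x)|\ge2^{-n}\quad\Longrightarrow\quad\dist(y_k,[x]_{T_\infty})<2/k .
\end{equation}

\smallskip
\emph{Stage $n$, second part.} When all the open tasks have been treated, let $F$ be the span of their current functionals. By (D), $E\subset F_\perp$. Choose $l>N$ with $T^l=0$, take $B$ as in~\eqref{eq:B}, and let $C$, $u$, $r$ be given by Lemma~\ref{le:chain}. We scale $u$ so that $\|u\|<1/(n+1)$. From the form of $C$ we see that it is also a finite rank perturbation of $A_l$ satisfying~\eqref{eq:B}. Since $u\in BX^{**}$, each vector $C^ju$ ($j\ge0$) belongs to $P_lX^{**}$ and is annihilated by $T$ and by $F$.

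The operator $T'=T+\tau C$ is nilpotent, because $TC=CT=0$. Since $Tu=0$ and $Cy_{n+1}=0$, we have
\[
m_j:=T'^j(y_{n+1}+u)=T^jy_{n+1}+\tau^jC^ju\qquad(j\ge0),
\]
and $m_r=0$ because $r\ge l$. Define
\[
M_{n+1}=M_n+\Span\{m_0,\dots,m_{r-1}\},
\]
and replace $T$ by $T'$ and $N$ by $l$.

Condition (A) is clear. The old subspaces $M_k$ remain invariant, since $C$ vanishes on them, and $M_{n+1}$ is invariant by construction. In (B), only the equality $M_{n+1}\cap X=\{0\}$ needs an argument. Suppose that $m+\sum_{j<r}a_jm_j\in X$, with $m\in M_n$. By (B) for $M_n$ we have $P_lm\in X$. Applying $P_l$, we get $\sum_{j<r}a_j\tau^jC^ju\in X$. So all the $a_j$ vanish, and then $m\in M_n\cap X=\{0\}$.

To check (C), consider an open task. Each $m_j$ is the sum of a vector of $E$ and of $\tau^jC^ju$. Both terms are annihilated by $\sigma\in F$, and both are annihilated by $\Phi$, by~\eqref{eq:Phi}. Thus $\sigma=\Phi$ on $M_{n+1}$.

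We end the stage by choosing $d$ such that the new $T$ satisfies $T^d=0$, and securing its neighborhood $\{S:\|S^d\|<(n+1)^{-d}\}$.

\smallskip
\emph{The limit operator.} The last step of each stage shows that $T_\infty$ is quasinilpotent. Suppose that $\|x\|\le1$ and $[x]_{T_\infty}\ne X$; we have to prove that $x=0$. The open set of vectors at distance greater than $2$ from $[x]_{T_\infty}$ is nonempty, so it contains some $y_k$. Fix this $k$.

Let $s\ge k$ and consider the task $(k,s)$. Put $\sigma_{s-1}=\psi_{k,s}$, and for $n\ge s$ let $\sigma_n$ be the current functional of this task after stage $n$. By~\eqref{eq:test},
\[
|\sigma_{n-1}(x)-\sigma_n(x)|<2^{-n}\qquad(n\ge s).
\]
On the other hand, for $n\ge s$ we have $\|\sigma_n\|\le\|\Phi\|+1$, and $\sigma_n$ vanishes on $y_1,\dots,y_{n+1}$. Hence $\sigma_n(x)\to0$, and summation gives
\[
|\psi_{k,s}(x)|\le2^{1-s}\qquad(s\ge k).
\]
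Each member of the sequence $(\psi_{k,s})_{s\ge k}$ occurs infinitely often, so all of them vanish at $x$. They separate the points of $X$, and therefore $x=0$. Thus $T_\infty$ is transitive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADST} G. Androulakis, P. Dodos, G. Sirotkin and V. G. Troitsky, \emph{Classes of strictly singular operators and their products}, Israel J. Math. \textbf{169} (2009), 221--250.

\bibitem{B} C. Badea, \emph{Quasinilpotent and quasidiagonal operators without invariant subspaces on real and complex Hilbert spaces}, arXiv:2612.11974 (2026).

\bibitem{BS} A. Brunel and L. Sucheston, \emph{On $B$-convex Banach spaces}, Math. Systems Theory \textbf{7} (1974), 294--299.

\bibitem{CFPTT} I. Chalendar, E. Fricain, A. I. Popov, D. Timotin and V. G. Troitsky, \emph{Finitely strictly singular operators between James spaces}, J. Funct. Anal. \textbf{256} (2009), 1258--1268.

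\bibitem{CFT} I. Chalendar, E. Fricain and D. Timotin, \emph{A note on James spaces and superstrictly singular operators}, arXiv preprint (2008).

\bibitem{C} Claude (Anthropic), \emph{A counterexample to the invariant subspace problem on $\ell^2$}, preprint, Hexagon 2612.00240 (2026).

\bibitem{GR} S. Grivaux and M. Roginskaya, \emph{A general approach to Read's type constructions of operators without non-trivial invariant closed subspaces}, Proc. London Math. Soc. \textbf{109} (2014), 596--652.

\bibitem{L} V. I. Lomonosov, \emph{Invariant subspaces for the family of operators which commute with a completely continuous operator}, Funct. Anal. Appl. \textbf{7} (1973), 213--214.

\bibitem{MG} D. Mathur and D. Gupta, \emph{Quasinilpotent counterexamples to the invariant subspace problem on reflexive $L^p$ spaces}, arXiv:2612.12033 (2026).

\bibitem{M} V. D. Milman, \emph{Operators of class $C_0$ and $C_0^*$}, Teor. Funktsi\u{\i} Funktsional. Anal. i Prilozhen. \textbf{10} (1970), 15--26.

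\bibitem{Pi} A. Pietsch, \emph{Operator Ideals}, North-Holland, Amsterdam, 1980.

\bibitem{Pi2} A. Pietsch, \emph{Bad properties of the Bernstein numbers}, Studia Math. \textbf{184} (2008), 263--269.

\bibitem{P} A. Plichko, \emph{Superstrictly singular and superstrictly cosingular operators}, in: Functional Analysis and its Applications, North-Holland Math. Stud. \textbf{197}, Elsevier, 2004, 239--255.

\bibitem{R0} C. J. Read, \emph{A short proof concerning the invariant subspace problem}, J. London Math. Soc. \textbf{34} (1986), 335--348.

\bibitem{R} C. J. Read, \emph{Strictly singular operators and the invariant subspace problem}, Studia Math. \textbf{132} (1999), 203--226.

\bibitem{T} T. Tao, \emph{A motivated explanation of the negative solution to the invariant subspace problem}, arXiv:2612.21477 (2026).

\bibitem{U} M. Ullrich, \emph{On bounds between all s-numbers and widths of convex sets}, arXiv:2608.05024 (2026).

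\end{thebibliography}

\end{document}
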